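# Exact Conditions for Creating Decoherence Free Subsystems by Coherent Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear quantum system can store quantum information if it contains a decoherence free subsystem (DFS). Known coherent feedback designs for creating a DFS rely on sufficient conditions and on controllers of a prescribed structure. This paper gives necessary and sufficient conditions, valid for passive and active plants and for controllers of any order. For a stable plant, the oscillators that a stable controller can protect correspond exactly to the imaginary zeros of one transfer matrix. For passive plants we construct an optimal passive controller and show that squeezing cannot protect more modes. For the network used in the pole placement approach we also find the least order of a passive controller. On a chain of $n$ cavities our design protects $n$ modes, whereas the pole placement design protects at most two.

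## 1 Introduction

The fields that surround a quantum system carry away the information stored in it. A decoherence free subsystem is a set of modes that these fields neither drive nor reveal, and it can therefore act as a memory [2]. Yamamoto [3] showed that linear measurement feedback cannot create a DFS, while coherent feedback sometimes can. This raises the question of which plants admit such a controller, and how many modes it can protect.

Partial answers are available. Nurdin and Gough [4] designed memories from optical cavities. Pan, Dong and Petersen [5] gave sufficient conditions based on matching the couplings and Hamiltonians of two systems. The closest work is that of Nguyen, Miao, Pan, Amini, Ugrinovskii and James [1]. They attach an observer-type controller to a passive plant, and prove that a DFS results if a pole assignment problem can be solved under a linear matrix inequality (LMI). They do not determine when this is possible, or whether other controllers do better. Exact tests are known for the DFS of a *given* system [2, 6, 7, 8], and geometric synthesis has been developed for back-action evasion [9]. To our knowledge, no exact solution of the DFS synthesis problem has been given.

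We solve this problem for linear controllers that have no hidden (unobservable) modes of their own. Theorem 1 characterizes all achievable DFS dynamics for any stabilizable and detectable plant. Theorem 2 treats stable plants: it reduces the characterization to a rank test, gives the largest number of protected oscillators, and shows that the controller can be stable too. Theorems 3 and 4 give the optimal passive design and its least order. Proposition 2 and Example 2 show that the gap between this optimum and the design of [1] is unbounded.

Several ingredients come from elsewhere. Our linear equations are the regulator equations of Francis [10]. Zero dynamics were used to write to and read from a memory in [11]. The matrix $F$ of Section 3.4 is the effective operator of reflectionless scattering theory [12]. We use the noise augmentation of [13] and the classical theory of strong and simultaneous stabilization [14, 15]. Theorem 4 adapts the Pick matrix method of boundary interpolation; see [16] for the scalar case.

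*Notation.* The symbols $^T$ and $^\dagger$ denote the transpose and the conjugate transpose. $J$ is a block diagonal matrix of suitable size with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. A real matrix $\Lambda$ is *Hamiltonian* if $\Lambda^TJ+J\Lambda=0$. It is *oscillatory* if it is also diagonalizable with imaginary eigenvalues, zero included. Eigenspaces are taken over $\mathbb C$.

## 2 Background

### 2.1 Linear quantum systems

A system of $n$ modes obeys linear quantum stochastic differential equations in $2n$ quadratures. Our statements concern only the coefficients, so we write
$$\dot x=Ax+Bb,\qquad b_o=Cx+Db\tag{1}$$
and treat $x,b,b_o$ as numerical vectors. Fields carry the form $\langle b,b'\rangle=b^TJb'$. The state space carries a form $x^T\Theta x'$ with $\Theta$ invertible and skew-symmetric; a change of coordinates turns $\Theta$ into $J$. The adjoint of a map $L$ from a space with form $\Theta_1$ to one with form $\Theta_2$ is $L^\sharp=\Theta_1^{-1}L^T\Theta_2$.

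The system is physically realizable, or simply *quantum*, if $D$ is square and [13, 17]
$$A+A^\sharp+C^\sharp C=0,\qquad B=-C^\sharp D,\qquad D^\sharp D=I.\tag{2}$$
Expanding both sides shows that (2) is equivalent to the conservation law
$$\langle\dot x,x'\rangle+\langle x,\dot x'\rangle=\langle b,b'\rangle-\langle b_o,b_o'\rangle\tag{3}$$
for all pairs $(x,b)$ and $(x',b')$. In an interconnection the terms for internal fields cancel. Hence well-posed interconnections of quantum systems are quantum.

A system is *Hurwitz* if $A$ is, and *minimal* if $(C,A)$ is observable. By (2), observability is equivalent to controllability.

*Passive* systems can also be written in terms of annihilation operators. The matrices are then complex, $J$ and $^T$ are replaced by $I$ and $^\dagger$, and $\Theta$ is positive definite. Equations (2) and (3) hold in this form as well.

### 2.2 Decoherence free subsystems

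**Definition 1.** A *DFS* of (1) is an $A$-invariant subspace $V\subset\ker C$ on which the form is nondegenerate. It has *dynamics* $\Lambda$ if it has a basis in which the form is $J$ and $A|_V$ is $\Lambda$.

By (3), $\Lambda$ is Hamiltonian (skew-Hermitian in the passive form). An oscillatory $\Lambda$ describes a collection of undamped oscillators, which is the case relevant to storage. The following facts are standard [2, 6, 7].

**Lemma 1.**

(a) If $V$ is a DFS, then $V^\perp$ is $A$-invariant and contains the range of $B$. Thus the system splits into a closed system on $V$ and a quantum system on $V^\perp$, called the *remainder*.

(b) A Hurwitz quantum system is minimal. Hence, if the remainder is Hurwitz, $V$ is the whole unobservable subspace.

(c) In a passive system, the eigenvectors with imaginary eigenvalues (the *dark modes*) span a DFS with Hurwitz remainder. These eigenvalues are semisimple, their left and right eigenvectors coincide, and dark modes of different frequencies are orthogonal.

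*Proof:* (a) Take $x\in V$ and $b=0$ in (3). This gives $\langle Ax,x'\rangle+\langle x,Ax'+Bb'\rangle=0$, from which both claims follow.

(b) If $Ax=\lambda x$, $Cx=0$ and $x\ne0$, then $A^\sharp x=-\lambda x$. This is impossible when $A$, and therefore $A^\sharp$, is Hurwitz.

(c) Take $\Theta=I$. An eigenvector of $A$ or $A^\dagger$ with eigenvalue $\lambda$ satisfies $2\operatorname{Re}\lambda\,\|x\|^2=-\|Cx\|^2$. Thus $\operatorname{Re}\lambda\le0$, with equality exactly when $x\in\ker C$. On $\ker C$ we have $A^\dagger=-A$. Now apply (a). $\square$

### 2.3 Two tools for controller design

The first tool is a form of the realization lemma of [13].

**Lemma 2.** Let $Q=(A_Q,B_Q,C_Q,D_Q)$ be a real system with even numbers of states, inputs and outputs. Then $Q$ is obtained from a quantum system with the same state matrix by setting some inputs to zero (vacuum) and discarding some outputs.

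*Proof:* Every real skew-symmetric matrix is a sum of terms $c(e_je_k^T-e_ke_j^T)$, and so can be written as $E^TJE$.

If $D_Q=0$, choose $E$ with $E^\sharp E=-(A_Q+A_Q^\sharp+B_QB_Q^\sharp+C_Q^\sharp C_Q)$. Use three groups of fields, with $D=I$ and output matrices $-B_Q^\sharp$, $C_Q$ and $E$. Then (2) holds, and $Q$ is the map from the first input to the second output.

For a static gain $L$, choose $E$ with $L^TJL+E^TJE=J$ and complete the columns of $\left[\begin{smallmatrix}L\\E\end{smallmatrix}\right]$ to a symplectic basis. A general $Q$ is the cascade $[\,I\ \ I\,]\operatorname{diag}(I,Q-D_Q)\left[\begin{smallmatrix}D_Q\\I\end{smallmatrix}\right]$ of such systems. $\square$

An odd number of states can be made even by adding a decoupled stable state.

The second tool is the parity interlacing theorem. A *blocking zero* of a rational matrix $H$ is a point at which all its entries vanish.

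**Proposition 1** ([14]; [15, Section 5.3]). A proper real rational matrix $H$ can be internally stabilized by a stable proper compensator if and only if, between any two of its blocking zeros in $[0,\infty]$, it has an even number of real poles, counted with McMillan multiplicity.

## 3 Coherent reservoir engineering

The plant is a quantum system with $n$ modes and $\Theta=J$:
$$\begin{aligned}\dot x&=Ax+B_ww+B_uu,\\ y&=C_yx+D_{yw}w+D_{yu}u,\\ r&=C_rx+D_{rw}w+D_{ru}u.\end{aligned}\tag{4}$$
The controller receives the fields $y$ and supplies the fields $u$. The inputs $w$ come from the environment, and the outputs $r$ are lost to it.

A *controller* is any linear quantum system that has $y$ among its inputs and $u$ among its outputs, and makes the loop well posed. Its other inputs and outputs belong to the environment. We consider minimal controllers, a class that contains all Hurwitz ones. Some such restriction is needed, because one could otherwise place an isolated oscillator inside the controller.

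### 3.1 Creating a DFS with prescribed dynamics

For a Hamiltonian $2d\times2d$ matrix $\Lambda$, consider the linear equations
$$X\Lambda=AX+B_uU,\qquad C_rX+D_{ru}U=0\tag{5}$$
in real matrices $X$ and $U$, and put $Y=C_yX+D_{yu}U$. A solution describes motions $x=Xv$, $u=Uv$, $\dot v=\Lambda v$ during which nothing leaks through $r$. We call it *observable* if the pair $\left(\left[\begin{smallmatrix}X\\U\end{smallmatrix}\right],\Lambda\right)$ is observable.

Applying (3) to these motions gives
$$\Lambda^T\Gamma+\Gamma\Lambda=U^TJU-Y^TJY,\qquad\Gamma=X^TJX.\tag{6}$$
The idea is to let the controller supply the part of the commutation relations that the plant does not. We give its state $\xi\in\mathbb R^{2d}$ the form $\Theta=J-\Gamma$. This is invertible after $(X,U)$ has been multiplied by a small constant. With adjoints taken in this form, (6) becomes
$$\Lambda+\Lambda^\sharp=Y^\sharp Y-U^\sharp U.\tag{7}$$
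Define a system with inputs $(y,z)$ and outputs $(\tilde y,u)$ by
$$\dot\xi=\Lambda\xi+Y^\sharp\tilde y-U^\sharp z,\qquad\tilde y=y-Y\xi,\qquad u=z+U\xi.\tag{8}$$
By (7), its state matrix is
$$A_K=\Lambda-Y^\sharp Y=-\Lambda^\sharp-U^\sharp U.\tag{9}$$

**Lemma 3.** The system (8) is quantum. Its loop with the plant is well posed and has the DFS $V=\{(Xv,v)\}$, with dynamics $\Lambda$. In the coordinate $e=x-X\xi$, the remainder from $z$ to $\tilde y$ is
$$\dot e=Ae+B_uz-X(Y^\sharp\tilde y-U^\sharp z),\qquad\tilde y=C_ye+D_{yu}z.\tag{10}$$
It is stabilizable if $(A,B_u)$ is, and detectable if $(C_y,A)$ is.

*Proof:* The system (8) has $D=I$, $C=\left[\begin{smallmatrix}-Y\\U\end{smallmatrix}\right]$ and $B=-C^\sharp$. Adding one expression in (9) to the adjoint of the other gives $A_K+A_K^\sharp=-Y^\sharp Y-U^\sharp U$. Hence (2) holds. There is no feedthrough from $y$ to $u$, so the loop is well posed.

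Let $w=0$. Substituting (5) gives (10), together with $r=C_re+D_{ru}z$. So when $z=0$, the subspace $V=\{e=0\}$ is invariant, both outputs vanish on it, and $\dot\xi=\Lambda\xi$. The form on $V$ is $\Gamma+\Theta=J$. Thus $V$ is a DFS, and (10) describes the quotient by $V$, which is isomorphic to the remainder.

The state matrix of (10) is $A-XY^\sharp C_y$. This is an output injection, which preserves detectability. On the other hand, $V^\perp=\{\xi=-X^\sharp x\}$. In the coordinate $x$, the same remainder therefore reads
$$\dot x=(A-B_uUX^\sharp)x+B_uz.$$
This is a state feedback, which preserves stabilizability. $\square$

The ports $z$ and $\tilde y$ of (8) are still free. A second controller attached to them receives no signal from $V$, and so leaves the DFS intact. Protection and stabilization can thus be designed separately.

**Theorem 1.** Let $(A,B_u)$ be stabilizable and $(C_y,A)$ detectable, and let $\Lambda$ be a Hamiltonian $2d\times2d$ matrix. The following are equivalent.

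(a) Some minimal controller gives the closed loop a DFS with dynamics $\Lambda$.

(b) Some minimal controller with at most $d+n$ modes does so, and makes the remainder Hurwitz.

(c) Equations (5) have an observable solution.

*Proof:* Clearly (b) implies (a).

Assume (a). Let the columns of $\left[\begin{smallmatrix}X\\\Xi\end{smallmatrix}\right]$ be the basis of the DFS, split into plant and controller parts. With zero external inputs, the state $(Xv,\Xi v)$ produces an internal signal $u=Uv$ for some matrix $U$. Invariance and $r=0$ give (5).

Suppose that $Xe^{\Lambda t}v$ and $Ue^{\Lambda t}v$ vanish for all $t$. Then $y=0$, so all inputs and outputs of the controller vanish along this motion. Minimality gives $\Xi v=0$. Together with $Xv=0$, this gives $v=0$. Hence (c) holds.

Assume (c), and scale the solution so that $\Theta$ is invertible. By Lemma 3, the system (10) is stabilized by a classical observer-based compensator $Q$ from $\tilde y$ to $z$, which is strictly proper and has $2n$ states. Realize $Q$ by Lemma 2 and attach it to (8). The resulting controller has $d+n$ modes. The subspace $V\times\{0\}$ is a DFS with dynamics $\Lambda$. Its remainder is the loop of (10) with $Q$, which is Hurwitz.

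It remains to check that the controller is minimal. An unobservable motion of the controller, paired with $x=0$, is an unobservable motion of the closed loop with $u=0$. By Lemma 1(b) it lies in $V\times\{0\}$. It is therefore given by a solution of $\dot v=\Lambda v$ with $Xv=0$ and $Uv=0$ for all $t$, and observability forces $v=0$. $\square$

### 3.2 Creating a DFS from stable components

The controller of Theorem 1 may be unstable when disconnected from the plant. We now show that this can be avoided when a Hurwitz plant is used for storage. Define
$$G(s)=C_r(sI-A)^{-1}B_u+D_{ru},\qquad T(s)=C_y(sI-A)^{-1}B_u+D_{yu},$$
and let $\nu(\omega)=\dim\ker G(i\omega)$.

**Theorem 2.** Let the plant be Hurwitz and let $\Lambda$ be oscillatory. If
$$\dim\ker(\Lambda-i\omega I)\le\nu(\omega)\quad\text{for all }\omega\ge0,\tag{11}$$
then some Hurwitz controller creates a DFS with dynamics $\Lambda$ and a Hurwitz remainder. If (11) fails, no minimal controller creates a DFS with dynamics $\Lambda$. In particular, the largest number of oscillators that can be protected is
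$$d_*=\lfloor\nu(0)/2\rfloor+\sum_{\omega>0}\nu(\omega).\tag{12}$$

The value $d_*=\infty$, meaning that every finite number is attainable, occurs exactly when $G$ has a nontrivial kernel at every frequency.

*Proof:* **Step 1: the rank test.** For an eigenvector $\Lambda v=i\omega v$, equations (5) say that
$$Xv=(i\omega I-A)^{-1}B_uUv,\qquad G(i\omega)Uv=0.$$
A solution is therefore observable exactly when $U$ maps each eigenspace injectively into $\ker G(i\omega)$. If (11) holds, we choose such maps for $\omega>0$, their conjugates for $\omega<0$, and a real map for $\omega=0$. So (11) is equivalent to condition (c) of Theorem 1. This proves necessity.

A mode of frequency $\omega>0$ contributes one eigenvalue $i\omega$, and a mode of frequency zero contributes two zero eigenvalues. Thus (12) will follow once sufficiency is proved.

**Step 2: reduction to strong stabilization.** Fix an observable solution. By Step 1, $(U,\Lambda)$ is observable.

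The pair $(Y,\Lambda)$ is observable too. Indeed, suppose $\Lambda v=i\omega v$ and $Yv=0$. Then the state $x=Xv$ and the input $b=(0,Uv)$ give zero total output. By (2), $b=-D^\sharp Cx$ and $i\omega x=(A+C^\sharp C)x=-A^\sharp x$. Since $A^\sharp$ is Hurwitz, $x=0$. Hence $Uv=0$, and so $v=0$.

By (9), it follows that $(Y,A_K)$ is observable and $(A_K,U^\sharp)$ is controllable.

Replace $(X,U)$ by $(\varepsilon X,\varepsilon U)$. Write (10) as $\dot e=A_ee+B_ez$, and call its transfer matrix $P$. As $\varepsilon\to0$ we have $\Theta\to J$, $A_K\to\Lambda$ and $A_e\to A$. So $A_e$ is Hurwitz for small $\varepsilon$.

When $y=0$, the transfer matrix of (8) from $z$ to $\tilde y$ is $K(s)=Y(sI-A_K)^{-1}U^\sharp$. We need one compensator that stabilizes both $P$ and $K$. Following [15, Section 5.4], put $H=K-P$.

The realization of $H$ with state matrix $\operatorname{diag}(A_K,A_e)$ is stabilizable and detectable. The poles of $H$ in the closed right half-plane are therefore the zeros there of
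$$a(s)=\det(sI-A_K),$$
with the same multiplicities. We will show that, for small $\varepsilon$,
$$a(\sigma)>0\quad\text{at every blocking zero }\sigma\in[0,\infty)\text{ of }H.\tag{13}$$
Since $a$ is also positive near $+\infty$, this gives the parity condition of Proposition 1.

**Step 3: proof of (13).** If $\Lambda$ is invertible, then $A_K$ has no real eigenvalue for small $\varepsilon$, and $a>0$ on the whole real line. So assume that the real kernel $E_0$ of $\Lambda$ is nonzero.

Let $H(\sigma)=0$ with $\sigma\ge0$. In particular, $a(\sigma)\neq0$. We claim that
$$T(\sigma)u=0\quad\text{whenever}\quad U^\sharp u\in\operatorname{range}(\sigma I+\Lambda^\sharp).\tag{14}$$
Choose $\xi$ with $(\sigma I+\Lambda^\sharp)\xi=-U^\sharp u$, and put $z=u-U\xi$ and $\tilde y=-Y\xi$. By (9), $(\sigma I-A_K)\xi=-U^\sharp z$. Consequently
$$\tilde y=K(\sigma)z=P(\sigma)z,\qquad(\sigma I-\Lambda)\xi=Y^\sharp\tilde y-U^\sharp z.$$
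Hence some $e$ satisfies (10) with $\dot e$ replaced by $\sigma e$. For $x=e+X\xi$, equations (5) then give
$$\sigma x=Ax+B_uu,\qquad C_yx+D_{yu}u=\tilde y+Y\xi=0.$$
This proves (14).

*The case $\sigma>0$.* Here $\sigma I+\Lambda^\sharp$ is invertible, so (14) gives $T(\sigma)=0$. For nonzero $v\in E_0$ we have $T(0)Uv=Yv\ne0$. Thus $T$ does not vanish on some interval $[0,\delta)$, where $\delta$ is independent of $\varepsilon$. It follows that $\sigma\ge\delta$. For small $\varepsilon$ all real eigenvalues of $A_K$ are less than $\delta$, and so $a(\sigma)>0$.

*The case $\sigma=0$.* The range of $\Lambda^\sharp$ is the $\Theta$-orthogonal complement of $E_0$. So (14) says that $T(0)u=0$ whenever $u$ is $J$-orthogonal to $UE_0$.

By (6), the skew forms $\langle Uv,Uv'\rangle$ and $\langle Yv,Yv'\rangle$ agree on $E_0$. Write their common matrix as $\varepsilon^2h$, where $h$ is independent of $\varepsilon$. If $hv=0$, then $Yv=T(0)Uv=0$, and so $v=0$. Hence $h$ is invertible.

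Since the dimension is even,
$$a(0)=\det(\Theta\Lambda-Y^TJY)/\det\Theta,\qquad\det\Theta>0.$$
The spaces $E_0$ and $\operatorname{range}\Lambda$ are complementary and $J$-orthogonal. In a basis adapted to them, $\Lambda=\operatorname{diag}(0,\Lambda_1)$ and $J=\operatorname{diag}(J_0,J_1)$. In this basis, divide the columns of $\Theta\Lambda-Y^TJY$ that belong to $E_0$ by $\varepsilon^2$. As $\varepsilon\to0$, the resulting matrix tends to
$$\begin{bmatrix}-h&0\\ *&J_1\Lambda_1\end{bmatrix}.$$
Its determinant is positive, because $h$ and $J_1$ are invertible and skew-symmetric and $\Lambda_1$ has no real eigenvalue. So $a(0)>0$ for small $\varepsilon$, and (13) is proved.

**Step 4: the controller.** By Proposition 1, there is a Hurwitz system $R$ whose feedback loop with $H$ is well posed and Hurwitz; we use the positive feedback convention. Define $Q$ by
$$\dot{\hat e}=A_e\hat e+B_ez,\qquad z=R\,(\tilde y-C_y\hat e-D_{yu}z).$$
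This is well defined, because $I+R(\infty)D_{yu}=I-R(\infty)H(\infty)$ is invertible. Realize $Q$ by Lemma 2 and attach it to (8).

When $y=0$, the resulting controller is exactly the loop of $H$ with $R$. It is therefore Hurwitz.

When the plant is connected, the input of $R$ is $C_y(e-\hat e)$, so the loop is well posed. In the order $e-\hat e$, state of $R$, $\hat e$, the remainder is block triangular. Its diagonal blocks are $A_e$, the state matrix of $R$, and $A_e$, so it is Hurwitz. As in Theorem 1, $V\times\{0\}$ is a DFS with dynamics $\Lambda$. $\square$

### 3.3 Special case 1: passive plants

For passive plants the second stage is unnecessary. From here through Example 2 we use the complex form of Section 2.1. We write $\nu_c(\omega)$, $\omega\in\mathbb R$, for the dimension of the kernel of the complex matrix $G(i\omega)$.

**Theorem 3.** Let the plant be passive and Hurwitz, and let $\Lambda$ be a skew-Hermitian $d\times d$ matrix. A Hurwitz passive controller can create a DFS with dynamics $\Lambda$ if and only if
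$$\dim\ker(\Lambda-i\omega I)\le\nu_c(\omega)\quad\text{for all real }\omega.$$
In that case, take any observable solution of (5) with $X^\dagger X<I$. Then (8), with $\Theta=I-X^\dagger X$, is such a controller. It has $d$ modes and makes the remainder Hurwitz.

Moreover, $\sum_\omega\nu_c(\omega)=d_*$. Thus active minimal controllers cannot protect more oscillators than passive ones.

*Proof:* The implication (a)$\Rightarrow$(c) of Theorem 1, Lemma 3, Step 1 above and the observability argument of Step 2 hold in complex form, with no pairing of $\omega$ and $-\omega$. They give necessity, and the existence of an observable solution under the stated condition. Scaling achieves $X^\dagger X<I$.

Since $\Theta>0$, the system (8) is passive. It is observable, hence Hurwitz by Lemma 1(c). The remainder is passive and detectable, so it too is Hurwitz by Lemma 1(c).

Finally, the quadrature form of $G(s)$ is obtained from $\operatorname{diag}\big(G(s),\overline{G(\bar s)}\big)$ by constant changes of basis. Therefore $\nu(\omega)=\nu_c(\omega)+\nu_c(-\omega)$, and (12) gives the last claim. $\square$

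### 3.4 Special case 2: the network of [1]

The plant of [1] is passive and Hurwitz, with equations
$$\dot x=Ax+B_1w+B_2u+B_3f,\qquad y=w-B_1^\dagger x,\qquad r=\begin{bmatrix}u-B_2^\dagger x\\ f-B_3^\dagger x\end{bmatrix}.$$
Here $A=-iM-\frac12\sum_jB_jB_j^\dagger$ with $M$ Hermitian, and $w$ and $f$ come from the environment. Equations (5) reduce to $U=B_2^\dagger X$, $FX=X\Lambda$ and $B_3^\dagger X=0$, where
$$F=-iM+\tfrac12\big(B_2B_2^\dagger-B_1B_1^\dagger-B_3B_3^\dagger\big).$$
Hence $\nu_c(\omega)$ is the dimension of
$$\mathcal Z_\omega=\ker(F-i\omega I)\cap\ker B_3^\dagger,$$
and $d_*=\sum_\omega\dim\mathcal Z_\omega\le n$. One eigenvalue computation thus replaces the LMI-constrained pole assignment of [1], and its answer is exact.

Suppose $d_*\ge1$. Collect bases of the nonzero spaces $\mathcal Z_\omega$ into $Z=[Z_1,\dots,Z_m]$, so that $FZ=Z\Lambda$ with $\Lambda$ diagonal. For $X=\varepsilon Z$ with $\varepsilon\|Z\|<1$, Theorem 3 gives an optimal controller. In the notation of [1] it has
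$$G_1=\Theta^{-1/2}Y^\dagger,\quad G_2=-\Theta^{-1/2}U^\dagger,\quad G_3=0,\quad A_c=\Theta^{1/2}A_K\Theta^{-1/2}.$$
The order can be reduced further.

**Theorem 4.** Let $\Gamma=Z^\dagger Z$. The least number of modes of a Hurwitz passive controller that creates $d_*$ dark modes is
$$k_*=\min\{\operatorname{rank}(\Delta-\Gamma):\ \Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_m)\ge\Gamma\},$$
where $\Delta_j$ is Hermitian and has the size of $Z_j^\dagger Z_j$. We have $k_*\le d_*-\max_\omega\dim\mathcal Z_\omega\le n-1$. Static feedback suffices if and only if the spaces $\mathcal Z_\omega$ are mutually orthogonal.

*Proof:* Suppose a Hurwitz controller with $k$ modes creates $d_*$ dark modes. By the proof of Theorem 1, taking the plant part maps the dark modes of frequency $\omega$ injectively into $\mathcal Z_\omega$. Counting dimensions shows that these maps are onto. So the DFS has a basis of eigenvectors $\left[\begin{smallmatrix}Z\\\Xi\end{smallmatrix}\right]$, where $\Xi$ has $k$ rows. By Lemma 1(c), its Gram matrix $\Delta=\Gamma+\Xi^\dagger\Xi$ is block diagonal. Hence $k\ge k_*$.

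Conversely, write a minimizer as $\Delta-\Gamma=\Xi^\dagger\Xi$, where $\Xi$ has $k_*$ independent rows. Let $U=B_2^\dagger Z$ and $Y=-B_1^\dagger Z$, padded with zero rows to equal size. The added rows represent vacuum inputs and discarded outputs of the controller. Since $\Lambda^\dagger\Delta+\Delta\Lambda=0$, equation (6) gives
$$\Lambda^\dagger\Xi^\dagger\Xi+\Xi^\dagger\Xi\Lambda=Y^\dagger Y-U^\dagger U.\tag{15}$$
Thus $Y$ and $U$ induce the same Gram form on $\ker\Xi$. So there is a unitary $D_c$ with $D_cY=U$ on $\ker\Xi$.

Define $C_c$ by $C_c\Xi=U-D_cY$, and put $B_c=-C_c^\dagger D_c$. By (15),
$$\Xi^\dagger(\Xi\Lambda-B_cY)=\Xi^\dagger\Xi\Lambda+U^\dagger D_cY-Y^\dagger Y=-(\Lambda^\dagger\Xi^\dagger+U^\dagger C_c)\Xi.\tag{16}$$
The right side vanishes on $\ker\Xi$, and $\Xi^\dagger$ is injective. Therefore $\Xi\Lambda-B_cY=A_c\Xi$ for some $A_c$.

Add the middle expression in (16) to its adjoint and to $(U-D_cY)^\dagger(U-D_cY)$. By (15) the sum is zero, that is,
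$$\Xi^\dagger(A_c+A_c^\dagger+C_c^\dagger C_c)\Xi=0.$$
So $(A_c,B_c,C_c,D_c)$ is a passive quantum system with $k_*$ modes, and
$$\Xi\Lambda=A_c\Xi+B_cY,\qquad U=C_c\Xi+D_cY.$$
If this system has dark modes of its own, delete them. By Lemma 1, what is left is Hurwitz and satisfies the same two equations with $\Xi$ projected accordingly. The loop is well posed because $D_{yu}=0$. The columns of $\left[\begin{smallmatrix}Z\\\Xi\end{smallmatrix}\right]$ are then $d_*$ independent dark modes of the closed loop.

For the bound on $k_*$, order the blocks so that the first is the largest. Choose $\Delta_2,\dots,\Delta_m$ large enough that the corresponding principal submatrix of $\Delta-\Gamma$ is positive definite. Then choose $\Delta_1$ so that the Schur complement of this submatrix is zero. Finally, $k_*=0$ exactly when $\Gamma$ is block diagonal. $\square$

The minimization defining $k_*$ is a block version of the diagonal completion problem of factor analysis, which is NP-hard in general [18]. The bound $d_*-\max_\omega\dim\mathcal Z_\omega$, however, is attained by the explicit choice in the proof.

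We can now compare the optimum with Theorem 2 of [1]. There $f$ is merged with $w$, so $B_3=0$. The controller has $n$ modes, and its state matrix is chosen so that the blocks of the closed-loop matrix $A_{cl}$ satisfy
$$A_{11}+A_{12}=A_{21}+A_{22}.\tag{17}$$

**Proposition 2.** Let $B_3=0$. Suppose the nonzero spaces $\mathcal Z_\omega$ are one-dimensional and no two of them are orthogonal. Then every passive controller that satisfies (17) yields at most two dark modes.

*Proof:* Put $\hat A=A_{11}+A_{12}$ and $\check A=A_{11}-A_{21}$. By (17), $A_{cl}$ is similar to a block triangular matrix with these diagonal blocks. Their imaginary eigenvalues are semisimple, by Lemma 1(c).

If $\hat Ax=i\omega x$, then $(x,x)$ is a dark mode. The condition $r=0$ then forces $x\in\mathcal Z_\omega$. Two independent such vectors $x,x'$ would have different frequencies. The dark modes $(x,x)$ and $(x',x')$ would be orthogonal, so $x^\dagger x'=0$, contrary to the hypothesis. Thus $\hat A$ has at most one imaginary eigenvalue, counted with multiplicity.

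If $x^\dagger\check A=i\omega x^\dagger$, then $(x,-x)$ is a left eigenvector of $A_{cl}$. It is a dark mode by Lemma 1(c), and the same argument applies to $\check A$. $\square$

## 4 Examples

### 4.1 Example 1: one cavity

Let $B_1=-\sqrt{\kappa_1}$, $B_2=-\sqrt{\kappa_2}$ and $B_3=0$. Then $F=-iM+(\kappa_2-\kappa_1)/2$. A dark mode can therefore be created if and only if $\kappa_1=\kappa_2$. This case was found in [1] as one solution of the LMI. By Theorems 2 and 3 it is the only one, whatever the order of the minimal controller and whether or not it uses squeezing.

When $\kappa_1=\kappa_2=\kappa$, the controller (8) with $X=1/\sqrt2$ is the second cavity used in [1], up to the sign of its mode. Theorem 4 shows that static feedback is already enough.

### 4.2 Example 2: a chain of cavities

Take $n\ge2$ cavities in a row, with $M_{l,l+1}=M_{l+1,l}=1$ and all other entries of $M$ zero. Let
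$$B_2=-\sqrt{2\gamma}\,e_1,\qquad B_1=-\sqrt{2\gamma}\,e_n,\qquad B_3=0,\qquad0<\gamma<1.$$
The plant is controllable, hence Hurwitz. The matrix $iF$ is the chain with balanced gain and loss at its ends, whose spectrum was studied in [19]. We derive what is needed.

The equation $Fx=-i\mu x$ reads $x_{l-1}+x_{l+1}=\mu x_l$, with $x_0=i\gamma x_1$ and $x_{n+1}=-i\gamma x_n$. Put $\mu=2\cos\theta$ and $p_l=\sin((l+1)\theta)/\sin\theta$. The solution with $x_1=1$ is $x_l=p_{l-1}-i\gamma p_{l-2}$. The condition at the far end is $p_n+\gamma^2p_{n-2}=0$, that is,
$$\operatorname{Im}\big[e^{i(n+1)\theta}(1+\gamma^2e^{-2i\theta})\big]=0.$$
As $\theta$ goes from $0$ to $\pi$, the argument of the bracket goes continuously from $0$ to $(n+1)\pi$. So there are $n$ distinct real solutions $\mu_j$, and $d_*=n$.

The end condition is equivalent to $\mu p_{n-1}=(1-\gamma^2)p_{n-2}$. It gives
$$x_n=p_{n-1}\Big(1-\frac{i\gamma\mu}{1-\gamma^2}\Big).$$
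Let $x^{(j)}$ be the eigenvector for $\mu_j$. Equation (6) reads
$$i(\mu_j-\mu_k)\,x^{(j)\dagger}x^{(k)}=2\gamma\Big(1-\overline{x_n^{(j)}}\,x_n^{(k)}\Big).$$
Taking $j=k$ shows that $|x_n^{(j)}|=1$. The numbers $x_n^{(j)}$ have distinct arguments modulo $\pi$, so the right side is nonzero for $j\ne k$. Hence no two eigenvectors are orthogonal.

By Proposition 2, the design of [1] protects at most two modes of this chain. By Theorem 4, a Hurwitz passive controller with at most $n-1$ modes protects $n$.

For $n=2$ we have $\mu=\pm\sqrt{1-\gamma^2}$ and $k_*=1$. The controller must have gain $u/y=-(\mu+i\gamma)$ at $s=-i\mu$. Direct substitution shows that a single cavity followed by a phase shift achieves this, with transfer function
$$-i\,\frac{s-(1-\gamma)}{s+(1-\gamma)}.$$

The case $n=2$ has the geometry of Example 2 of [1]. The plant matrix printed there omits the damping caused by the input $u$. Once that term is included, the trace of $F$ shows that two dark modes require equal decay rates at the two ports.

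### 4.3 Example 3: two parametric amplifiers

Consider the active plant
$$\begin{aligned}\dot a_1&=-\tfrac\kappa2a_1+ga_2+\chi a_1^*-\sqrt\kappa\,u,&\qquad r&=\sqrt\kappa\,a_1+u,\\ \dot a_2&=-\tfrac\kappa2a_2-ga_1-\chi a_2^*-\sqrt\kappa\,w,&\qquad y&=\sqrt\kappa\,a_2+w,\end{aligned}$$
with $g>0$ and $0<\chi<\kappa/2$. The position and momentum quadratures decouple. Each block of $A$ has trace $-\kappa$ and determinant $\kappa^2/4-\chi^2+g^2$, so the plant is Hurwitz.

Setting $r=0$ and $w=0$ gives the matrices
$$\begin{bmatrix}\kappa/2\pm\chi&g\\-g&-(\kappa/2\pm\chi)\end{bmatrix},$$
with the upper sign for positions and the lower sign for momenta. By Theorem 2,
$$d_*=\begin{cases}0,&g\le\kappa/2-\chi,\\1,&\kappa/2-\chi<g\le\kappa/2+\chi,\\2,&g>\kappa/2+\chi.\end{cases}$$
For $\kappa/2-\chi<g<\kappa/2$, pumping the plant thus makes storage possible where the unpumped plant allows none.

In the middle range, the plant part of the protected oscillator consists of the two momenta, which commute. No static controller can turn them into a mode; the controller has to supply the whole commutator. Moreover $Y^TJY=0$ here, so $A_K=\Lambda$ and (8) alone is not Hurwitz. The second stage in the proof of Theorem 2 is what makes the controller stable.

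## 5 Concluding remarks

The decoherence free dynamics that a minimal linear controller can create are exactly the Hamiltonian dynamics that the plant can follow without emitting into its inaccessible outputs. For a stable plant, the protected oscillators are counted by the imaginary zeros of $G$. This count is attained by a stable controller, which can be passive when the plant is. When $G$ has no such zeros, raising the controller order does not help, and the plant itself must be modified.

Some questions remain. Theorem 2 does not bound the order of the Hurwitz controller for an active plant, and we have not determined when an unstable plant admits a Hurwitz controller. Nonlinear and time-varying controllers, including the switching needed to write and read the memory [4, 11], lie outside the present results.

## References

[1] T. Nguyen, Z. Miao, Y. Pan, N. H. Amini, V. Ugrinovskii and M. R. James, Pole placement approach to coherent passive reservoir engineering for storing quantum information, arXiv:1709.04101, 2017.

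[2] N. Yamamoto, Decoherence-free linear quantum subsystems, *IEEE Trans. Automat. Control* 59, 2014.

[3] N. Yamamoto, Coherent versus measurement feedback: Linear systems theory for quantum information, *Phys. Rev. X* 4, 041029, 2014.

[4] H. I. Nurdin and J. E. Gough, Modular quantum memories using passive linear optics and coherent feedback, *Quantum Inf. Comput.* 15, 2015.

[5] Y. Pan, D. Dong and I. R. Petersen, Dark modes of quantum linear systems, *IEEE Trans. Automat. Control* 62, 2017.

[6] J. E. Gough and G. Zhang, On realization theory of quantum linear systems, *Automatica* 59, 2015.

[7] G. Zhang, S. Grivopoulos, I. R. Petersen and J. E. Gough, The Kalman decomposition for linear quantum systems, *IEEE Trans. Automat. Control* 63, 2018.

[8] Z. Wu and S. Pang, Hamiltonian conditions for dark modes in multimode bosonic systems, arXiv:2607.10118, 2026.

[9] Y. Yokotera and N. Yamamoto, Geometric control theory for quantum back-action evasion, arXiv:1609.04524, 2016.

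[10] B. A. Francis, The linear multivariable regulator problem, *SIAM J. Control Optim.* 15, 1977.

[11] N. Yamamoto and M. R. James, Zero-dynamics principle for perfect quantum memory in linear networks, *New J. Phys.* 16, 2014.

[12] W. R. Sweeney, C. W. Hsu and A. D. Stone, Theory of reflectionless scattering modes, *Phys. Rev. A* 102, 063511, 2020.

[13] M. R. James, H. I. Nurdin and I. R. Petersen, $H^\infty$ control of linear quantum stochastic systems, *IEEE Trans. Automat. Control* 53, 2008.

[14] D. C. Youla, J. J. Bongiorno and C. N. Lu, Single-loop feedback-stabilization of linear multivariable dynamical plants, *Automatica* 10, 1974.

[15] M. Vidyasagar, *Control System Synthesis: A Factorization Approach*, MIT Press, 1985.

[16] V. Bolotnikov, Boundary interpolation by finite Blaschke products, arXiv:1609.09843, 2016.

[17] H. I. Nurdin and N. Yamamoto, *Linear Dynamical Quantum Systems*, Springer, 2017.

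[18] L. Tunçel, S. A. Vavasis and J. Xu, Computational complexity of decomposing a symmetric matrix as a sum of positive semidefinite and diagonal matrices, arXiv:2209.05678, 2022.

[19] L. Jin and Z. Song, Solutions of PT-symmetric tight-binding chain and its equivalent Hermitian counterpart, *Phys. Rev. A* 80, 052107, 2009.
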